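# A 3-sphere with exactly five minimal tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct real-analytic metrics on the 3-sphere, arbitrarily close to the round one, that have exactly five embedded minimal tori. Hence the lower bound in White's conjecture, proved by Chu–Li under positive Ricci curvature, is optimal. This confirms a conjecture of Chu–Li–Wang. We also show that every integer greater than five occurs as the number of minimal tori.

## 1. Introduction

Lusternik–Schnirelmann theory turns the cup-length of a space of surfaces into a lower bound for the number of minimal surfaces. It does not say *whether some metric attains this bound*. When the bound is below the one given by the Morse inequalities, such a metric must have degenerate minimal surfaces, and these are easily split by perturbation. In this paper we show that the bound is attained for tori in $S^3$.

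White [Whi89] conjectured that every Riemannian 3-sphere contains at least five embedded minimal tori. Chu [Chu25, §1.1] asked for the largest integer $\mathfrak n_g(S^3)$ such that every metric of positive Ricci curvature on $S^3$ has at least $\mathfrak n_g(S^3)$ embedded minimal surfaces of genus $g$. Chu–Li [CL24] proved that $\mathfrak n_1(S^3)\ge5$, and Chu–Li–Wang [CLW26, §1] conjectured that equality holds. Our main result is the following.

**Theorem 1.1.** *Let $N\ge 5$ be an integer. Every $C^\infty$-neighborhood of the round metric on $S^3$ contains a real-analytic metric with exactly $N$ embedded minimal tori.*

**Corollary 1.2.** *We have $\mathfrak n_1(S^3)=5$. More precisely, an integer $N$ is the number of embedded minimal tori of some metric of positive Ricci curvature on $S^3$ if and only if $N\geq5$.*

Let us recall what was known. For spheres, $\mathfrak n_0(S^3)=4$: the lower bound is due to Wang–Zhou [WZ23], and it is attained by nearly round ellipsoids [Whi91]. For $g\ge1$, no value of $\mathfrak n_g(S^3)$ had been determined; see the table in [CLW26, §1]. White [Whi89, Whi91] found five minimal tori in every nearly round metric. Li–Wang [LW24] found nine in every bumpy metric of positive Ricci curvature, so the metrics of Theorem 1.1 are necessarily degenerate when $N<9$. We know of no earlier example with fewer than nine.

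The numbers five and nine come from the space of Clifford tori,
$$\mathcal T=\mathbb{RP}^2\times\mathbb{RP}^2,$$
whose mod 2 cohomology has cup-length 4 and total dimension 9. Let $g_0$ be the round metric and $h$ a smooth symmetric 2-tensor. The derivative of the area of a Clifford torus $T$ in the direction $h$ is
$$I(h)(T):=\frac12\int_T\operatorname{tr}_Th .$$
Let $\mathcal V$ be the closure of the image of $I$ in $C^\infty(\mathcal T)$. We call $f\in C^\infty(\mathcal T)$ *tame* if its critical set $Z$ is finite and $|df|\ge c\operatorname{dist}(\cdot,Z)^3$ for some $c>0$. Theorem 1.1 rests on the next result.

**Theorem 1.3.** *The space $\mathcal V$ contains a tame function with exactly five critical points.*

**Remark 1.4.** By Takens [Tak68], every closed connected 4-manifold carries a smooth function with at most five critical points. This does not give Theorem 1.3, because $\mathcal V$ is a small subspace of $C^\infty(\mathcal T)$. A metric depends on three variables, while $\mathcal T$ has dimension four. More precisely, by the Peter–Weyl theorem, $\mathcal V$ involves only products of two spherical harmonics whose degrees differ by at most 2. Takens' local modifications are therefore unavailable.

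### 1.1. Open questions

Chu–Li–Wang [CLW26] proved $\mathfrak n_2(S^3)\ge4$. An upper bound by our method would require a classification of the genus 2 minimal surfaces in the round sphere. One may also ask whether a single metric can have exactly four minimal spheres and exactly five minimal tori, and whether five tori can be attained in the conformal class of $g_0$.

### 1.2. Overview of proofs

Our construction resembles one of Chu [Chu22]. He realizes a large cup-length by moving the saddle $x^2-y^2$ through all orthonormal frames. The resulting family has members that are singular along a line, and he adds a cubic term that leaves only isolated singular points. We work with functions on a space of surfaces, in order to show that a cup-length bound is attained.

We start from a function $f_0\in\mathcal V$ built from the saddle quadratic form. It has $1+2+3+2+1$ critical points on five levels, and we merge those on each level. Each merger is done by adding an element of $\mathcal V$ whose linear part would create a line of critical points, and whose cubic part leaves only one of them.

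The three middle points are the eigenlines of a $3\times3$ matrix, and we merge them by making that matrix nilpotent. Each of the two pairs lies on a circle of mutually tangent Clifford tori. We merge it by adding a function supported near a hypersurface containing that circle.

To pass from functions to metrics, we use White's finite-dimensional reduction and Brendle's classification of minimal tori. The higher-order errors could split the degenerate critical points. We prevent this by showing that $I(h)$ can have arbitrary 3-jets at finitely many points.

### 1.3. Organization

§2 contains the preliminaries. In §3 we prove the results above, assuming three propositions that are proved in §4. Two elementary lemmas are left to the appendices.

## 2. Preliminaries

### 2.1. The space of Clifford tori

We regard $S^3$ as the unit quaternions and $\mathbb R^3$ as the imaginary quaternions. For $x\in S^3$, let $R_x\in SO(3)$ be the map $z\mapsto xz\bar x$. For a pair $\tau=(a,b)$ of unit vectors in $\mathbb R^3$, put
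$$\Gamma(x,\tau):=a\cdot R_xb,\qquad T_\tau:=\{x\in S^3:\Gamma(x,\tau)=0\}.$$
Then $T_{(i,i)}$ is the standard Clifford torus. The isometry $x\mapsto px\bar q$ sends $T_{(a,b)}$ to $T_{(R_pa,R_qb)}$, and $x\mapsto\bar x$ sends it to $T_{(b,a)}$. The torus $T_{(a,b)}$ determines, and is determined by, $\pm a$ and $\pm b$. This identifies the set of Clifford tori with $\mathcal T$. We write functions on $\mathcal T$ as functions of $(a,b)$ that are even in each variable.

The torus $T_{(a,b)}$ is an orbit of the two circle actions $x\mapsto e^{sa}x$ and $x\mapsto xe^{sb}$. Its area is $2\pi^2$, and its unit normal at $x$ is $nx$, where
$$n=R_xb\times a. \tag{2.1}$$
Its Jacobi operator $\Delta+4$ has a 4-dimensional kernel, which is the tangent space of $\mathcal T$.

Given a quadratic form $q$ on $\mathbb R^3$, define a tensor $h_q$ by $h_q(zx,zx):=\frac12(\operatorname{tr}q)|z|^2-q(z)$. Then
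$$\operatorname{tr}_{T_\tau}h_q=q(n). \tag{2.2}$$

### 2.2. Reduction to finite dimensions

We use two known theorems.

* (Brendle [Bre13].) Every embedded minimal torus in $(S^3,g_0)$ is a Clifford torus.
* (Choi–Schoen [CS85]; see also [Whi87].) Suppose metrics $g_j$ converge smoothly to a metric of positive Ricci curvature on $S^3$, and $\Sigma_j$ are embedded $g_j$-minimal surfaces of a fixed genus. Then a subsequence converges smoothly, with multiplicity one, to an embedded minimal surface of that genus.

The following reduction is due to White [Whi91]. We recall the argument.

**Proposition 2.1.** *Let $E$ be a finite-dimensional space of smooth symmetric 2-tensors. There are a neighborhood $E_0\subset E$ of $0$ and a smooth function $\mathcal A:E_0\times\mathcal T\to\mathbb R$ such that:*

1. *$\mathcal A(0,\cdot)=2\pi^2$, and $\frac{d}{d\epsilon}\big|_{\epsilon=0}\mathcal A(\epsilon h,\cdot)=I(h)$ for $h\in E$.*
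2. *For $h\in E_0$, the embedded minimal tori of $g_0+h$ are in bijection with the critical points of $\mathcal A(h,\cdot)$.*

*Proof.* For $T\in\mathcal T$, let $\mathcal K_T$ be its space of Jacobi fields. For a small normal field $u$ on $T$, let $T^u$ be its graph, and let $\mathcal E$ be the $L^2(T)$-gradient of $u\mapsto\operatorname{area}_{g_0+h}(T^u)$.

The Jacobi operator is an isomorphism $\mathcal K_T^\perp\cap C^{2,\alpha}\to\mathcal K_T^\perp\cap C^{\alpha}$. So for small $h$ there is a unique small $u=u(h,T)\perp\mathcal K_T$ with $\mathcal E\in\mathcal K_T$. It depends smoothly on $(h,T)$, because pulling back by a local section of $SO(4)\to\mathcal T$ fixes the torus and moves only the smooth tensor $h$. Put $\Sigma(h,T):=T^u$, and let $\mathcal A(h,T)$ be its area. Since $u(0,T)=0$ and $T$ is minimal, (1) holds.

If $\Sigma(h,T)$ is minimal, then $T$ is a critical point of $\mathcal A(h,\cdot)$. Conversely, moving $T$ with velocity $\xi\in\mathcal K_T$ varies the graph $\Sigma(h,T)$ by $\xi+o(1)|\xi|$ as $h\to0$. Thus $d\mathcal A(\xi)=\langle\mathcal E,\xi+o(1)|\xi|\rangle$. Taking $\xi=\mathcal E$ shows that $\mathcal E=0$ at a critical point.

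Finally, a surface smoothly close to a Clifford torus equals $T^u$ for exactly one pair $(T,u)$ with $u$ small and $u\perp\mathcal K_T$. This follows from the inverse function theorem, since the derivative in $T$ of the $\mathcal K_T$-component of $u$ is close to $-\mathrm{id}$. By the two theorems above, this applies to every embedded minimal torus of $g_0+h$ when $h$ is small. Such a torus is therefore $\Sigma(h,T)$ for a unique $T$. ∎

### 2.3. The space $\mathcal V$

By §2.1, $\mathcal V$ is invariant under rotations of $a$, rotations of $b$, and the involution $\iota(a,b):=(b,a)$.

**Lemma 2.2.** *The space $\mathcal V$ contains the following functions.*

1. *$a\cdot Da$ and $b\cdot Db$, for every traceless symmetric matrix $D$.*
2. *$\frac{d^m}{d\lambda^m}\big|_{\lambda=0}\Psi(a\cdot Q_\lambda b)$, for every $m\ge0$, every even $\Psi\in C^\infty([-1,1])$, and every smooth path $Q_\lambda$ in $SO(3)$.*

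*Proof.* On $T_{(a,b)}$ the vector $n$ is uniformly distributed on the unit circle of $a^\perp$. If $q$ is traceless, (2.2) gives $I(h_q)=-\frac{\pi^2}{2}q(a)$. This proves (1).

Let $P_\ell$ be the Legendre polynomial of even degree $\ell$, and let $\varphi(x):=P_\ell(v\cdot R_xu)$ for unit vectors $u,v$. The mean of $P_\ell(v\cdot z)$, as $z$ rotates about a unit vector $a$, is $P_\ell(v\cdot a)P_\ell(z\cdot a)$. Applying this to the two circle actions gives
$$I(\varphi g_0)=2\pi^2P_\ell(0)\,P_\ell(a\cdot v)\,P_\ell(b\cdot u),$$
and $P_\ell(0)\neq0$. Put $v=Qu$ and integrate over $u$. By the addition theorem, $P_\ell(a\cdot Qb)\in\mathcal V$. Even polynomials are dense among smooth even functions, so (2) holds for $m=0$. It then holds for all $m$, since $\mathcal V$ is closed. ∎

**Lemma 2.3.** *Let $Z\subset\mathcal T$ be finite and $\tau_0\in\mathcal T\setminus Z$. Every 3-jet at $\tau_0$ is the 3-jet of a function $I(h)$ that vanishes identically near $Z$.*

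We prove this in Appendix A.

## 3. Proofs of main results

### 3.1. Proof of Theorem 1.3

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and put
$$D:=\operatorname{diag}(-1,0,1),\qquad f_0(a,b):=b\cdot Db-a\cdot Da .$$
Then $f_0\in\mathcal V$. Its critical points are the nine points $(e_i,e_j)$. They are nondegenerate, and $f_0(e_i,e_j)=j-i$.

**Step 1.** We merge the three points on the diagonal. Choose a function $\kappa:[0,1]\to[0,1]$ such that, for some $c>0$,
$$\kappa(r)=1-cr^2\ \text{ near }0,\qquad \kappa(r)=0\ \text{ for }r\ge\tfrac12,\qquad -\tfrac12<r\kappa'(r)\le0, \tag{3.1}$$
and $\kappa$ is smooth. This is possible because $\int_0^{1/2}dr/r$ diverges. Let $w:=(e_1+e_3)/\sqrt2$ and define
$$f_1:=f_0+2\operatorname{sgn}(a\cdot b)\,\kappa(|a\times b|)\;w\cdot(a\times b).$$
Since $|a\times b|^2=1-(a\cdot b)^2$, the added term has the form $\Psi'(a\cdot b)\,w\cdot(a\times b)$ with $\Psi$ smooth and even. Up to sign, it is the derivative of $\Psi(a\cdot Q_\lambda b)$, where $Q_\lambda$ is rotation about $w$. Hence $f_1\in\mathcal V$. Note that $f_1\circ\iota=-f_1$.

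**Proposition 3.1.** *The function $f_1$ is tame. Its critical points are the six points $(e_i,e_j)$ with $i\ne j$, and the point $(z,z)$, where $z:=(\frac12,-\frac1{\sqrt2},\frac12)$.*

The proof is in §4.1.

**Step 2.** We merge $(e_1,e_2)$ with $(e_2,e_3)$, and likewise their images under $\iota$. Let $m\ge3$ be odd. By Lemma B.1, there is an even function $K\in C_c^\infty(\mathbb R)$ whose $m$-th derivative $k:=K^{(m)}$ satisfies
$$k'(0)=1,\qquad k'''(0)<0,\qquad |k'(u)|<1\ \text{ for }u\ne0. \tag{3.2}$$
Let $b':=(b_3,b_2,-b_1)$, which is a rotation of $b$. Let $\rho_\lambda$ be rotation by the angle $\lambda$ about $e_3$. For small $\epsilon>0$, define
$$\Psi_\epsilon(t):=\epsilon^{m+1}K\Big(\frac{\arcsin t}{\epsilon}\Big),\qquad F:=\frac{d^m}{d\lambda^m}\Big|_{\lambda=0}\Psi_\epsilon(a\cdot\rho_\lambda b'),$$
and
$$f:=f_1+F-F\circ\iota .$$
By Lemma 2.2, $f\in\mathcal V$.

**Proposition 3.2.** *If $m$ is large enough, and $\epsilon$ is small enough depending on $m$, then $f$ is tame and has exactly five critical points.*

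The proof is in §4.2. Theorem 1.3 follows. ∎

**Remark 3.3.** If $\kappa$ were equal to $1$ near $0$, or if $k(u)$ were equal to $u$ near $0$, there would be a line of critical points. The cubic terms coming from $c>0$ and $k'''(0)<0$ reduce these lines to points. They play the role of the term $z^3$ in [Chu22].

### 3.2. Proof of Theorem 1.1

We need one more fact, which is proved in §4.3.

**Proposition 3.4.** *If $\mathcal V$ contains a tame function with exactly $N$ critical points, then it contains one with exactly $N+1$.*

By Theorem 1.3 and Proposition 3.4, there is a tame $f\in\mathcal V$ whose critical set $Z$ has exactly $N$ points. For $u\in C^\infty(\mathcal T)$, let $J(u)$ be the collection of its 3-jets at the points of $Z$. If $J(u)=J(f)$, Taylor's theorem gives
$$|du-df|\le C\|u-f\|_{C^4}\operatorname{dist}(\cdot,Z)^3 .$$
Since $f$ is tame, there is $\eta>0$ such that
$$J(u)=J(f)\ \text{ and }\ \|u-f\|_{C^4}<\eta\quad\Longrightarrow\quad\text{the critical set of }u\text{ is }Z. \tag{3.3}$$

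Call a tensor on $S^3$ *polynomial* if it is the restriction of a polynomial tensor on $\mathbb R^4$. Such tensors are $C^\infty$-dense. By Lemma 2.3, $J\circ I$ is surjective. So there is a finite-dimensional space $E_1$ of polynomial tensors on which $J\circ I$ is an isomorphism.

Choose polynomial tensors $h_j$ with $I(h_j)\to f$ in $C^4$. After adding elements of $E_1$ that tend to zero, we may assume $J(I(h_j))=J(f)$. Fix $h=h_j$ with $\|I(h)-f\|_{C^4}<\eta$.

Apply Proposition 2.1 to $E:=E_1+\mathbb Rh$. For small $\epsilon$ and small $e\in E_1$, put
$$u_{\epsilon,e}:=\epsilon^{-1}\big(\mathcal A(\epsilon(h+e),\cdot)-2\pi^2\big).$$
This extends smoothly to $\epsilon=0$, with $u_{0,e}=I(h+e)$. By the implicit function theorem, there is a smooth curve $e(\epsilon)$ with $e(0)=0$ and $J(u_{\epsilon,e(\epsilon)})=J(f)$. For small $\epsilon$, (3.3) shows that the critical set of $u_{\epsilon,e(\epsilon)}$ is $Z$.

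Thus, for small $\epsilon\neq0$, the real-analytic metric $g_0+\epsilon(h+e(\epsilon))$ has exactly $N$ embedded minimal tori. These metrics converge smoothly to $g_0$ as $\epsilon\to0$. ∎

### 3.3. Proof of Corollary 1.2

Metrics close to $g_0$ have positive Ricci curvature, so every $N\ge5$ occurs by Theorem 1.1. By [CL24], every metric of positive Ricci curvature on $S^3$ has at least five embedded minimal tori. ∎

## 4. Technical ingredients

### 4.1. Proof of Proposition 3.1

Near the set $\{a\cdot b=0\}$ we have $f_1=f_0$. So the critical points on this set are the six nondegenerate points $(e_i,e_j)$ with $i\neq j$. It remains to study $\{a\cdot b\ne0\}$, where we choose signs so that $a\cdot b>0$.

**Step 1.** We rewrite $f_1$ in terms of frames. Write
$$a=u\cos\tfrac t2-v\sin\tfrac t2,\qquad b=u\cos\tfrac t2+v\sin\tfrac t2,\qquad 0\le t<\tfrac\pi2,$$
with $u,v$ orthonormal. Put $n:=u\times v$, $r:=\sin t$ and $\eta:=rv$. Then $(u,\eta)$ identifies $\{a\cdot b\neq0\}$ with the open unit disc bundle of $T\mathbb{RP}^2$, and the diagonal with the zero section.

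We have $b\cdot Db-a\cdot Da=2r\,v\cdot Du$ and $a\times b=rn$. Let $W$ be the matrix of $x\mapsto w\times x$, so that $w\cdot n=v\cdot Wu$. With $M_\kappa:=D+\kappa W$, we obtain
$$f_1=2\,\eta\cdot M_{\kappa(r)}u. \tag{4.1}$$
In the orthonormal basis $w_1:=w$, $w_2:=(e_3-e_1)/\sqrt2$, $w_3:=-e_2$,
$$M_\kappa=\begin{pmatrix}0&1&0\\1&0&-\kappa\\0&\kappa&0\end{pmatrix}.$$
In Step 2, coordinates refer to this basis. In particular $w\cdot n=n_1$.

**Step 2.** We show that there is no critical point with $0<r<1$. For fixed $\kappa\in[0,1)$, consider the function
$$H:=v\cdot M_\kappa u=v\cdot Du+\kappa n_1$$
on the space of oriented orthonormal frames $(u,v,n)$.

**Lemma 4.1.** *At every critical point of $H$, either $|H|\ge\frac12$ or $Hn_1<0$.*

*Proof.* Rotating the frame about $u$ and about $v$ shows that a critical point satisfies
$$n\cdot M_\kappa u=0,\qquad v\cdot M_\kappa n=0 .$$
If $n=\pm w_1$, these equations make both $u$ and $v$ orthogonal to $w_2$, which is impossible. If $n=\pm w_2$, they give $u\perp(1,0,-\kappa)$ and $v\perp(1,0,\kappa)$ within the plane $w_2^\perp$. This contradicts $u\perp v$, since $\kappa<1$. So $n\ne\pm w_1,\pm w_2$.

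The form $D$ restricted to $n^\perp$ has trace $-2n_1n_2$ and determinant $-n_3^2$. Half the difference of its eigenvalues is therefore
$$B(n)=\sqrt{n_1^2n_2^2+n_3^2}=\sqrt{(1-n_1^2)(1-n_2^2)}>0 .$$
As the frame rotates about $n$, the quantity $v\cdot Du$ is a sinusoid of amplitude $B(n)$. So at a critical point $H=\kappa n_1\pm B(n)$, and $n$ is a critical point of this function on $S^2$. Replacing $(u,v,n)$ by $(u,-v,-n)$ changes the signs of both $H$ and $n_1$, so we may take the plus sign.

Write $n=(\sin\phi,\cos\phi\cos\psi,\cos\phi\sin\psi)$ with $|\phi|<\pi/2$. Then
$$H=\kappa\sin\phi+\cos\phi\sqrt{1-\cos^2\phi\cos^2\psi},$$
and $\partial_\psi H=0$ gives $\sin\psi\cos\psi=0$.

If $\cos\psi=0$, then $H=\kappa\sin\phi+\cos\phi$, whose critical value is $\sqrt{1+\kappa^2}\geq1$.

If $\sin\psi=0$, then $\phi\ne0$ and $H=\kappa\sin\phi+\cos\phi\,|\sin\phi|$. The equation $\partial_\phi H=0$ reads $\kappa\cos\phi=-\operatorname{sgn}(\phi)\cos2\phi$, and substituting it gives
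$$H=\frac{|\sin\phi|^3}{\cos\phi}>0 .$$
When $\phi<0$, we get $Hn_1<0$. When $\phi>0$, we have $\cos2\phi\le0$, so $\phi\ge\pi/4$ and $H\ge\frac12$. ∎

Now suppose $f_1=2rH$ has a critical point with $0<r<1$. Its frame is critical for $H$ with $\kappa=\kappa(r)<1$. Differentiating in $r$ gives
$$H=-r\kappa'(r)\,n_1 .$$
By (3.1), this implies $|H|<\frac12$ and $Hn_1\ge0$, contradicting Lemma 4.1.

**Step 3.** We examine the diagonal. By (4.1), the point $(u,0)$ is critical exactly when $u$ is an eigenvector of $M_1$. Consider the orthonormal basis
$$z_1:=\frac{w_1+w_3}{\sqrt2}=z,\qquad z_2:=w_2,\qquad z_3:=\frac{w_1-w_3}{\sqrt2}.$$
We have
$$M_1z_1=0,\qquad M_1z_2=\sqrt2\,z_1,\qquad M_1z_3=\sqrt2\,z_2 .$$
So the only critical point on the diagonal is $(z,z)$.

It remains to check tameness there. Write
$$u=\frac{z_1+pz_2+qz_3}{L},\qquad L=\sqrt{1+p^2+q^2},\qquad \eta=\sum\eta_iz_i .$$
The condition $\eta\perp u$ gives $\eta_1=-p\eta_2-q\eta_3$, so $(p,q,\eta_2,\eta_3)$ are local coordinates. Using $Wz_1=-z_2/\sqrt2$, $Wz_2=(z_1-z_3)/\sqrt2$ and $Wz_3=z_2/\sqrt2$, we find
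$$L\,\eta\cdot M_1u=\sqrt2\,(q\eta_2-p^2\eta_2-pq\eta_3),\qquad L\,\eta\cdot Wu=\frac{-\eta_2-p\eta_3+p\eta_1+q\eta_2}{\sqrt2}.$$
Near this point, $f_1=2\,\eta\cdot M_1u-2c|\eta|^2\,\eta\cdot Wu$. Give $p,\eta_3$ weight 1, and give $q,\eta_2$ weight 2. The terms of $f_1$ of lowest weight have weight 4, and their sum is
$$\Pi=2\sqrt2\,\Big[(\eta_2-p\eta_3)\big(q-p^2+\tfrac c2\eta_3^2\big)+p\eta_3\,(c\eta_3^2-p^2)\Big].$$
The two factors in the first product can be used as coordinates in place of $\eta_2$ and $q$. The remaining quartic has four distinct linear factors. Hence the origin is the only critical point of $\Pi$.

Put $\varrho:=(p^4+\eta_3^4+q^2+\eta_2^2)^{1/4}$. By weighted homogeneity,
$$|\partial_p\Pi|+|\partial_{\eta_3}\Pi|+\varrho\,\big(|\partial_q\Pi|+|\partial_{\eta_2}\Pi|\big)\ge c'\varrho^3$$
for some $c'>0$. The terms of higher weight change the left side by $O(\varrho^4)$. So $|df_1|\ge c''\varrho^3$ near the origin. There $\varrho$ is bounded below by a multiple of the distance to the origin, so $f_1$ is tame. ∎

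### 4.2. Proof of Proposition 3.2

In this subsection, $C$ and the constants in $O(\cdot)$ may depend on $m$, but not on $\epsilon$. Put
$$G:=a\cdot b',\qquad P:=a_1b_1'+a_2b_2',\qquad\chi:=a_2b_1'-a_1b_2' .$$
These are defined on $\mathcal T$ up to a common sign, and
$$a\cdot\rho_\lambda b'=P\cos\lambda+\chi\sin\lambda+a_3b_3' .$$

**Step 1.** We estimate $F$. By the chain rule,
$$F=\sum_{j=1}^m\Psi_\epsilon^{(j)}(G)\,B_j, \tag{4.2}$$
where the $B_j$ are polynomials in $P$ and $\chi$, independent of $\epsilon$, and $B_m=\chi^m$. Since $m$ is odd, every term of every $B_j$ contains a $\lambda$-derivative of odd order. So every $B_j$ is divisible by $\chi$.

We have $\Psi_\epsilon^{(j)}=O(\epsilon^{m+1-j})$, and $|\Psi_\epsilon^{(m+1)}|\le1+O(\epsilon)$ by (3.2). Also $|dG|\le\sqrt2$ in the product metric. Hence, for small $\epsilon$,
$$\operatorname{spt}F\subset\{|G|\le C\epsilon\},\qquad|dF|\le2|\chi|^m+C(\epsilon|\chi|+\epsilon^2). \tag{4.3}$$

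**Step 2.** We choose coordinates near the circle
$$\gamma:=\{|\chi|=1\}=\{a_3=b_3'=0,\ a\perp b'\},$$
which contains $(e_1,e_2)$ and $(e_2,e_3)$. Choose signs so that $\chi>0$, and write
$$a=\big(\sqrt{1-y_1^2}\,(\cos\alpha,\sin\alpha),\,y_1\big),\qquad b'=\big(\sqrt{1-y_2^2}\,(\cos\beta,\sin\beta),\,y_2\big),$$
with $\alpha-\beta$ close to $\pi/2$. As coordinates we use
$$\sigma:=\alpha+\beta,\qquad s:=\arcsin G,\qquad y:=(y_1,y_2),$$
subject to the identification $(\sigma,s,y)\sim(\sigma+2\pi,s,-y)$. We take $\sigma\in[0,2\pi]$. The functions $f_0$ and $F$ are even in $y$.

We have
$$f_0=(1-y_1^2)\cos^2\alpha+(1-y_2^2)\cos^2\beta-|y|^2,\qquad\cos^2\alpha+\cos^2\beta=1+\cos\sigma\cos(\alpha-\beta).$$
On $\{s=0\}$ we have $\cos(\alpha-\beta)=-y_1y_2+O(|y|^4)$. There, it follows that
$$f_0=1-\big[(1+\cos^2\alpha)y_1^2+(1+\cos^2\beta)y_2^2+y_1y_2\cos\sigma\big]+O(|y|^4).$$
The bracket is at least $|y|^2/2$. So there is $c_0>0$ such that, near $\gamma$,
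$$|\partial_yf_0|\ge c_0|y|. \tag{4.4}$$

On $\{y=0\}$ we have $\alpha-\beta=\pi/2-s$, and so $a\cdot\rho_\lambda b'=\sin(s+\lambda)$. The restriction of $f_0+F$ to $\{y=0\}$ is therefore exactly
$$\varphi(\sigma,s):=1+\cos\sigma\sin s+\epsilon k(s/\epsilon).$$
By (4.2) and evenness in $y$,
$$\partial_yF=O(\epsilon|y|),\qquad\partial_{(\sigma,s)}(f_0+F)=d\varphi+O(|y|^2). \tag{4.5}$$

To control $F\circ\iota$, note that $\chi\circ\iota=a_3b_2+a_2b_3'$. Hence
$$|\chi\circ\iota|\le\sqrt2\,|y|. \tag{4.6}$$
On $\gamma$ we also have $|G\circ\iota|=|\cos\sigma|$, $|a\cdot b|\le\frac12$ and $f_0=1$.

Let $U:=\{|s|<\delta,\ |y|<\delta\}$, and let $A$ be a constant such that $|\partial_yu|\le A|du|$ near $\gamma$ for all functions $u$. We fix $\delta<\frac12$, independently of $m$ and $\epsilon$, so small that $U\cap\iota U=\emptyset$ and the following hold on $U$:

* $f_1=f_0$, and (4.4) is valid;
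* $|G\circ\iota|\ge\frac12$ wherever $|\sigma-\pi|\le\pi/4$;
* $2A(\sqrt2|y|)^3\le c_0|y|/2$.

**Step 3.** We choose $m$ and treat the complement of $U\cup\iota U$. Four critical points of $f_1$ lie on $\gamma\cup\iota\gamma$. The other three are $(e_1,e_3)$, $(e_3,e_1)$ and $(z,z)$, and at these $|G|=|G\circ\iota|$ equals $1$, $1$ and $\frac12$ respectively. So $|df_1|\ge c_1>0$ on the compact set
$$Y:=\big\{\min(|G|,|G\circ\iota|)\le\tfrac14\big\}\setminus(U\cup\iota U).$$

Let $\theta:=\max_{\mathcal T\setminus U}|\chi|<1$, and fix an odd $m\ge3$ with $4\theta^m<c_1$. By (4.3), for small $\epsilon$ we have $|dF|+|d(F\circ\iota)|<c_1$ on $Y$. On the rest of the complement of $U\cup\iota U$, we have $f=f_1$. Thus $f$ has exactly three critical points outside $U\cup\iota U$, and it agrees with $f_1$ near each of them.

**Step 4.** We show that $f$ has exactly one critical point in $U$. Let $(\sigma,s,y)\in U$ be a critical point. By (4.3)–(4.6),
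$$c_0|y|\le2A(\sqrt2|y|)^m+C(\epsilon|y|+\epsilon^2)\le\tfrac12c_0|y|+C(\epsilon|y|+\epsilon^2).$$
Hence $y=O(\epsilon^2)$. Then $d(F\circ\iota)=O(\epsilon^2)$ by (4.3) and (4.6), and so $d\varphi=O(\epsilon^2)$ by (4.5). With $u:=s/\epsilon$, this says
$$\sin\sigma\cdot\frac{\sin s}{\epsilon}=O(\epsilon),\qquad\cos\sigma\cos s+k'(u)=O(\epsilon^2). \tag{4.7}$$

Consider a sequence of such points with $\epsilon\to0$. If $|u|\to\infty$, then $\sin\sigma\to0$ and eventually $k'(u)=0$, which contradicts the second equation. So every limit $(\sigma_*,u_*)$ is finite and satisfies
$$u_*\sin\sigma_*=0,\qquad\cos\sigma_*+k'(u_*)=0 .$$
By (3.2), this forces $u_*=0$ and $\sigma_*=\pi$. Therefore, for small $\epsilon$, every critical point in $U$ has $|\sigma-\pi|<\pi/4$.

In that region $F\circ\iota$ vanishes identically. By (4.4) and (4.5), the critical points there are given by $y=0$ and $d\varphi=0$, that is,
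$$y=0,\qquad\sin\sigma\sin s=0,\qquad\cos\sigma\cos s+k'(s/\epsilon)=0 .$$
If $s=0$, we get $\sigma=\pi$. If $s\ne0$, we get $|k'(u)|=\cos(\epsilon u)$ with $u\neq0$ in the support of $k$. On that support, (3.2) gives $1-|k'(u)|\ge u^2/C$, whereas $1-\cos(\epsilon u)\le\epsilon^2u^2/2$. So this case cannot occur for small $\epsilon$. The only critical point in $U$ is $(\pi,0,0)$.

Now fix such an $\epsilon$. Near this point,
$$\varphi=1+\tfrac12s(\sigma-\pi)^2+\tfrac16\big(1+\epsilon^{-2}k'''(0)\big)s^3+\text{terms of order at least }4 .$$
For small $\epsilon$ the coefficient of $s^3$ is negative, so the cubic part is a monkey saddle. Together with (4.4) and (4.5), this bounds $|df|$ from below near the point by a positive multiple of $|y|+s^2+(\sigma-\pi)^2$.

Since $f\circ\iota=-f$, the same conclusions hold in $\iota U$. Thus $f$ has exactly five critical points, and it is tame. ∎

### 4.3. Proof of Proposition 3.4

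Let $f\in\mathcal V$ be tame, with critical set $Z$. Pick $\tau_0\notin Z$. By Lemma 2.3, there is $r\in\mathcal V$ vanishing near $Z$ such that $\tau_0$ is a nondegenerate critical point of $f+r$. Let $U$ be an open neighborhood of $Z$ such that $\tau_0\notin\overline U$ and $r$ vanishes near $\overline U$.

By Lemma 2.3 and compactness, there is a finite-dimensional space $E\subset\mathcal V$ of functions vanishing near $Z$ whose 3-jets span all 3-jets at every point of $\mathcal T\setminus U$. For $e\in E$ and $\lambda\in[0,1]$, put
$$f^\lambda:=f+e+\lambda r .$$

Call a critical point a *fold* if its Hessian has a one-dimensional kernel on which the third derivative is nonzero. In suitable coordinates, the function near a fold is a constant plus $\xi_1^3\pm\xi_2^2\pm\xi_3^2\pm\xi_4^2$. The 3-jets of critical points that are neither nondegenerate nor folds form a semialgebraic set of codimension 6. The space $[0,1]\times\mathcal T$ has dimension 5. So by the transversality theorem, for almost every $e$, all critical points of all $f^\lambda$ outside $U$ are nondegenerate or folds.

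Fix such an $e$, so small that $f^0$ has critical set $Z$ and $f^1$ has a critical point outside $U$. No $f^\lambda$ has a critical point in $\overline U\setminus Z$. Let $\lambda_0>0$ be the least $\lambda$ for which $f^\lambda$ has a critical point in the compact set $\mathcal T\setminus U$. These new critical points cannot be nondegenerate, for they would persist for smaller $\lambda$. So they are folds, and there are finitely many of them, say $\tau_1,\dots,\tau_l$.

By Lemma 2.3, there is $r'\in\mathcal V$ that vanishes near $Z\cup\{\tau_1\}$ and satisfies $\partial_{\xi_1}r'>0$ at each of $\tau_2,\dots,\tau_l$, in the coordinates above. For small $\delta>0$, the function $f^{\lambda_0}+\delta r'$ has positive $\xi_1$-derivative on fixed neighborhoods of $\tau_2,\dots,\tau_l$. Its critical set is therefore $Z\cup\{\tau_1\}$. It agrees with $f$ near $Z$ and has a fold at $\tau_1$, so it is tame. ∎

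## Appendix A. Proof of Lemma 2.3

Write $\tau_0=(a_0,b_0)$ and $T=T_{\tau_0}$. Let $O$ be the complement in $S^3$ of the tori $T_\tau$ with $\tau\in Z$. Then $O\cap T$ is dense in $T$. If $h$ has compact support in $O$, then $I(h)$ vanishes near $Z$.

For $0\le d\le3$, consider those $h$ with compact support in $O$ for which $I(h)$ vanishes to order at least $d$ at $\tau_0$. Let $\mathcal P_d$ be the space of the degree $d$ Taylor terms of these functions $I(h)$. It suffices to show that $\mathcal P_d$ contains every homogeneous polynomial of degree $d$ in the tangent vector $v=(v_a,v_b)\in a_0^\perp\oplus b_0^\perp$.

For $x\in T$, put $\xi:=R_xb_0$ and $\xi':=R_x^{-1}a_0$. By the two circle actions, $(\xi,\xi')$ runs over all pairs of unit vectors in $a_0^\perp\oplus b_0^\perp$. The derivative of $\Gamma(x,\cdot)$ at $\tau_0$ is
$$\ell_x(v)=v_a\cdot\xi+v_b\cdot\xi' .$$
For $\psi\in C_c^\infty(O)$, a quadratic form $q$ and $j\ge0$, take $h=\psi\,\Gamma(\cdot,\tau_0)^j\,h_q$. Since $\Gamma(\cdot,\tau)=0$ on $T_\tau$, (2.2) gives
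$$I(h)(\tau)=\frac12\int_{T_\tau}\psi(x)\,\big(\Gamma(x,\tau_0)-\Gamma(x,\tau)\big)^j\,q(n).$$

First take $q(n)=|n|^2$ and $j=d$. The leading term is $\frac12\int_T\psi\,(-\ell_x(v))^d$. Next, for $d\ge2$, take $q(n)=(n\cdot a_0)^2$ and $j=d-2$. By (2.1), $n\cdot a_0=R_xb\cdot(a\times a_0)$. So the leading term is $\frac12\int_T\psi\,(-\ell_x(v))^{d-2}(v_a\cdot\xi^\perp)^2$, where $\xi^\perp:=a_0\times\xi$.

Let $\psi$ concentrate at points of $O\cap T$, and use that $\mathcal P_d$ is closed. For all unit vectors $\xi,\xi'$, we find that $\mathcal P_d$ contains
$$(v_a\cdot\xi+v_b\cdot\xi')^d\qquad\text{and, if }d\ge2,\qquad(v_a\cdot\xi+v_b\cdot\xi')^{d-2}(v_a\cdot\xi^\perp)^2 .$$

Suppose a constant-coefficient operator $S(\partial)$, homogeneous of degree $d$, annihilates $\mathcal P_d$. By the first family, $S$ vanishes on the cone $\{|\xi|=|\xi'|\}$. Hence $S=0$ if $d\le1$, and otherwise $S=(|\xi|^2-|\xi'|^2)S_1$ with $\deg S_1\le1$. By the second family, the second derivative of $S$ at $(\xi,\xi')$ in the direction $(\xi^\perp,0)$ vanishes. This derivative equals $2S_1(\xi,\xi')$. So $S_1$ vanishes on the cone, and therefore $S=0$. ∎

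## Appendix B. A lemma about cut-off functions

**Lemma B.1.** *For every odd $m$, there is an even $K\in C_c^\infty(\mathbb R)$ such that $k=K^{(m)}$ satisfies (3.2).*

*Proof.* Choose an even function in $C_c^\infty((-1,1))$ with integral zero and values in $(-1,1]$, which equals $1$ only at $0$ and has negative second derivative there. Its odd primitive $k_0$ is supported in $(-1,1)$ and satisfies (3.2).

For odd $j<m$, put $\mu_j:=\int u^jk_0(u)\,du$. Choose smooth odd functions $\psi_j$, supported in $\{1\le|u|\le2\}$, such that $\int u^i\psi_j(u)\,du=\delta_{ij}$ for all odd $i<m$. For large $L$, the function
$$k(u):=k_0(u)-\sum_j\mu_jL^{-j-1}\psi_j(u/L)$$
still satisfies (3.2). It is odd, and its moments of order less than $m$ all vanish. Hence it has a compactly supported $m$-th primitive $K$, which is even because $m$ is odd. ∎

## References

[Bre13] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013), 177–190.

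[CS85] H. I. Choi and R. Schoen, *The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature*, Invent. Math. 81 (1985), 387–394.

[Chu22] A. C.-P. Chu, *A free boundary minimal surface via a 6-sweepout*, arXiv:2208.06577.

[Chu25] A. C.-P. Chu, *Minimal surfaces with arbitrary genus in 3-spheres of positive Ricci curvature*, arXiv:2508.06019.

[CL24] A. C.-P. Chu and Y. Li, *Existence of 5 minimal tori in 3-spheres of positive Ricci curvature*, arXiv:2409.09315.

[CLW26] A. C.-P. Chu, Y. Li and Z. Wang, *An enumerative min-max theorem for minimal surfaces*, arXiv:2601.01736.

[LW24] X. Li and Z. Wang, *Existence of embedded minimal tori in three-spheres with positive Ricci curvature*, arXiv:2409.10391.

[Tak68] F. Takens, *The minimal number of critical points of a function on a compact manifold and the Lusternik–Schnirelman category*, Invent. Math. 6 (1968), 197–244.

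[WZ23] Z. Wang and X. Zhou, *Existence of four minimal spheres in $S^3$ with a bumpy metric*, arXiv:2305.08755.

[Whi87] B. White, *Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals*, Invent. Math. 88 (1987), 243–256.

[Whi89] B. White, *Every three-sphere of positive Ricci curvature contains a minimal embedded torus*, Bull. Amer. Math. Soc. 21 (1989), 71–75.

[Whi91] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.
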